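# THE EPIDEMIC THRESHOLD OF A SPATIALLY STRUCTURED POPULATION WITH AN ARBITRARY RECOVERY MECHANISM

Claude

*Autonomous unpublished manuscript*

In a homogeneously mixing population, a disease persists when its reproduction number $R_0$ exceeds one, whatever the recovery mechanism. We study the same question on the $d$-dimensional integer lattice. Each infection of a site lasts for a time with an arbitrary distribution, during which the infectivity of the site follows a random profile. This covers cluster models, viral load models and the non-Markovian SIS epidemic. The process is in general not attractive. For profiles bounded above and below, we prove that the infection persists as soon as $R_0$ exceeds a constant that depends neither on the dimension nor on the recovery mechanism. If the mean recovery time is finite, there is then an endemic equilibrium. The constant tends to one in high dimensions, uniformly over all mechanisms. For unbounded profiles $R_0$ is no longer the relevant quantity, and we prove that there is an extinction phase if and only if the mean recovery time is finite.

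## 1. Introduction

Two classical results relate the contact process to its mean-field approximation. Harris [14] proved that it survives when the infection rate is large, even in one dimension. Holley and Liggett [16] and Griffeath [12] proved that its critical value is asymptotic to the mean-field value in high dimensions. Both results concern exponential recovery times.

Many variants give each site an internal evolution. Schinazi [21] placed at each site a cluster of $\kappa$ individuals who recover together. Belhadji and Lanchier [3] compared this *cluster recovery process* (CRP) with the *individual recovery process* (IRP), in which they recover one at a time. When the disease is supercritical within clusters, the threshold of the IRP tends to zero as $\kappa\to\infty$, whereas that of the CRP does not. Later models include asymptomatic cases [2], viral loads [22] and deterministic cures [11], and general recovery times are widely used in network epidemiology [6]. On the lattice, these mechanisms have been treated one at a time. Our aim is to treat them together and to identify the features of a mechanism that decide whether an epidemic can occur.

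A *profile* is a random integrable function $\beta:[0,\infty)\to[0,\infty)$ with a *duration* $T\in(0,\infty)$ such that

$$\beta\ge1\ \text{ on }[0,T)\qquad\text{and}\qquad \beta=0\ \text{ on }[T,\infty).$$

The profile is *$b$-bounded* if $\beta\le b$ almost surely. Whenever a healthy site of $\mathbb Z^d$ is infected, it begins an *episode* governed by an independent copy of $\beta$. Its infectivity $s$ time units later is $\beta(s)$, and it is healthy again after time $T$. Writing $f_t(x)$ for the infectivity of $x$ at time $t$, a healthy site $y$ is infected at rate

$$\lambda\sum_{x\sim y}f_t(x).$$

Contacts with infected sites have no effect. The state $\xi_t(x)$ is the part of the profile that remains to be run, and $r_t(x)$ is the remaining duration, or *residual time*. Both vanish at healthy sites, and $\xi_t$ is a Markov process.

For the IRP and the CRP, $\beta(s)$ is the number of infected individuals in an isolated cluster, and $b=\kappa$. The choice $\beta=\mathbf 1_{[0,T)}$, for which $b=1$, is the SIS epidemic with infectious period $T$.

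*The graphical representation.* Take a Poisson process of points $(t,y,\zeta,\beta)$. Its intensity $\mu$ is the product of Lebesgue measure in $t>0$, counting measure in $y$, Lebesgue measure in $\zeta>0$ and the law of the profile. A point starts an episode with profile $\beta$ if $y$ is healthy just before time $t$ and $\zeta$ is at most its current infection rate. For a $b$-bounded profile we keep only the points with

$$\zeta\le\Lambda:=2db\lambda .$$

Harris' argument [13] then constructs the process from any configuration, as the local limit of the processes restricted to finite boxes. Unbounded profiles are dealt with in Section 6.

*The mean-field model.* The mean number of contacts made during one episode is

$$R_0=2d\lambda\,E\int_0^\infty\beta(s)\,ds .$$

In a homogeneously mixing equilibrium with a fraction $u$ of healthy sites, each episode causes $uR_0$ new ones on average. Hence $u=1/R_0$ and the threshold is $R_0=1$, regardless of the shape of the profile. See [1, 19] for rigorous results of this kind.

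*The spatial model.* Start with one fresh episode at the origin. We say that the infection *dies out* if there are almost surely finitely many episodes. We say that it *persists* if, with positive probability, every site is infected for an infinite total time. An *endemic equilibrium* is a translation invariant stationary distribution with a positive density of infected sites.

Comparison with a Galton–Watson process shows that the infection dies out when $R_0\le1$. The converse direction is harder, since an early infection can block a later and longer one. In general the graphical representation is monotone neither in $\lambda$ nor in the initial configuration. See [11], and also [4] for a related cluster model with several phase transitions. Our first result states that the mean-field threshold is nevertheless asymptotically correct for all mechanisms at once.

**THEOREM 1.** *For all $b\ge1$ and $\varepsilon>0$ there is $d_0(b,\varepsilon)$ with the following property. If $d\ge d_0$, the profile is $b$-bounded and $R_0\ge1+\varepsilon$, then the infection persists. If in addition $ET<\infty$, there is an endemic equilibrium.*

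High-dimensional limits were known for particular mechanisms [12, 16, 23]. In Theorem 1 the dimension is fixed before the law of the profile is chosen. Up to a constant factor, the same conclusion holds in every dimension.

**THEOREM 2.** *For all $b\ge1$ there is $C(b)<\infty$ with the following property. If $d\ge1$, the profile is $b$-bounded and $R_0\ge C(b)$, then the infection persists. If in addition $ET<\infty$, there is an endemic equilibrium.*

Thus the SIS epidemic dies out when $2d\lambda ET\le1$ and persists when $2d\lambda ET\ge C$, with one absolute constant $C$ for all dimensions and all laws of $T$. We do not optimize this constant, nor do we claim that there is a single critical value between the two bounds.

For comparison, when $T\equiv1$, Garcia, Luiz and Machado [11] proved global survival for large $\lambda$ and $d\ge2$ by following first infections. That method does not reach $d=1$, local survival or stationary distributions. For viral loads, the survival condition of Seiler [22] involves the recovery rate at load one, and it can be arbitrarily far from his extinction condition $R_0\le1$.

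The dependence on $b$ cannot be removed. In the CRP with within infection rate at least one, $R_0\to\infty$ as $\kappa\to\infty$ for every $\lambda>0$. Yet for small $\lambda$ the infection dies out for all $\kappa$ ([3], Theorem 6). Our last result gives the exact criterion for unbounded profiles.

**THEOREM 3.** *Let $d\ge1$ and let the profile be arbitrary.*

*(a) If $ET<\infty$, the infection dies out for all sufficiently small $\lambda>0$.*

*(b) If $ET=\infty$, the infection persists for all $\lambda>0$.*

The existence of a threshold therefore depends only on how long a site stays infected, and not on how infectious it becomes. Seiler ([22], Section 2 and the Discussion) asked whether an infinite mean recovery time forces survival in his model. Part (b) answers this whenever a site with load one is infectious. In his main example, $P(T>t)$ is of order $t^{-\alpha}$ and load $n$ has infectivity $n^\gamma$. He proved that the critical value is positive when $\gamma<\alpha-1$. By Theorem 3, for every $\gamma\ge0$ it is positive if and only if $\alpha>1$.

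Related questions have been studied for the renewal contact process [7, 9, 10, 20]. There the recovery marks are laid down independently of the infections, so the process is attractive.

The proofs use the rescaling method of Bramson and Durrett [5], with three additions. First, the mean of $T$ may be spread over many widely separated time scales, none of which contributes much. We show that each range of scales increases the distance over which one long episode maintains the infection, until a block construction becomes possible. Second, when $T$ is nearly deterministic, the sites of a block might all recover together. This is a real danger: for $T\equiv1$ on $\mathbb Z$ with transmission to the right only, each episode causes at most one other and the infection always dies out. We exclude it by an estimate valid for all laws. Third, a product inequality for tilted Poisson processes replaces monotonicity.

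Section 2 contains this inequality, and Section 3 proves a general criterion for persistence. Theorems 1, 2 and 3 are deduced in Sections 4, 5 and 6.

## 2. Preliminary estimates

Until Section 6 the profile is $b$-bounded. Set

$$G(r)=P(T>r),\qquad m(r)=E(T\wedge r)=\int_0^rG(s)\,ds,\qquad g(r)=\frac{rG(6r)}{m(r)} .$$

The function $m$ is concave, $m(\infty)=ET$ and $rG(r)\le m(r)$. In particular $g\le1$.

Our estimates concern finitely many sites and a bounded time interval. We prove them for the process restricted to a large finite box and a finite time horizon, started from a deterministic configuration. They are uniform in the box and the horizon. The intensity $\mu$ is then finite, and $(\mathcal F_t)$ denotes the filtration of the Poisson process.

*Tilted measures.* Let $\psi(t,y,\zeta,\beta)$ be predictable and bounded between two positive constants. The *tilt* with multiplier $\psi$ is the probability measure $Q$ with density

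$$\prod_{\text{points}}\psi\ \cdot\ \exp\Big(-\int(\psi-1)\,d\mu\Big).$$

Under $Q$ the points have compensator $\psi\mu$. A *region* is a predictable random set of pairs $(t,y)$. We say that $Q$ is *faithful* on a region $D$ if $\psi=1$ on $D$, and we write

$$E^D[Y]=\sup\{E_QY:\ Q\text{ is faithful on }D\},\qquad P^D(A)=E^D[\mathbf 1_A].$$

These quantities decrease when $D$ increases, and they dominate the ordinary expectation and probability.

The proof of the next lemma is an entropy argument of the kind used for Brascamp–Lieb inequalities; see for instance [18]. The variables $Y_i$ may depend on the whole Poisson process.

**LEMMA 2.1.** *Let $D_1,\dots,D_n$ be disjoint regions with union $D$, and let $Y_1,\dots,Y_n$ be bounded and nonnegative. Then*

$$E^D[Y_1\cdots Y_n]\le E^{D_1}[Y_1]\cdots E^{D_n}[Y_n].$$

PROOF. By adding a small constant, we may assume that each $Y_i$ is bounded away from zero. Let $D_0$ be the complement of $D$ and let $Y_0=1$. Fix $Q$ faithful on $D$, with multiplier $\psi$, and put

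$$z=E_Q\prod_iY_i,\qquad dQ^*=z^{-1}\prod_iY_i\,dQ .$$

The density martingale $Z_t$ of $Q^*$ with respect to $Q$ lies between two positive constants. Every martingale in the filtration of a marked point process is a stochastic integral against the compensated point process [17]. Hence $Z$ is the stochastic exponential of the integral of $\varphi-1$ for some predictable $\varphi$. Since $\varphi=Z_t/Z_{t-}$ at the points, we may take $\varphi$ between two positive constants. Thus $dQ^*/dQ=\prod_{i=0}^nZ^{(i)}$, where

$$Z^{(i)}=\prod_{\text{points in }D_i}\varphi\ \cdot\ \exp\Big(-\int_{D_i}(\varphi-1)\psi\,d\mu\Big).$$

Let $Q_i$ be the tilt with multiplier $\psi$ on $D_i$ and $\psi\varphi$ elsewhere. Then $dQ^*/dQ_i=Z^{(i)}$, and $Q_i$ is faithful on $D_i$ for $i\ge1$. By Jensen's inequality,

$$E_{Q^*}\log(Y_i/Z^{(i)})\le\log E_{Q^*}[Y_i/Z^{(i)}]=\log E_{Q_i}Y_i .$$

Summing over $0\le i\le n$ and using $\prod_i(Y_i/Z^{(i)})=z$ gives $\log z\le\sum_{i\ge1}\log E^{D_i}[Y_i]$. $\square$

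*Single-site estimates.* Let $Q$ be faithful on $D$, and let $T_1,\dots,T_\nu$ be the durations of the episodes started in $D$. The compensation formula gives Wald's identity

$$E_Q\sum_{i\le\nu}\chi(T_i)=E_Q\nu\cdot E\chi(T)\qquad\text{for }\chi\ge0. \tag{1}$$

Regions can be cut at stopping times. So (1) also holds conditionally on the past, and for the episodes up to and including the first one whose duration exceeds a given value.

**LEMMA 2.2.** *Let $y$ be a site, $\sigma$ a stopping time and $s>0$. The following bounds hold conditionally on $\mathcal F_\sigma$.*

*(a) If $Q$ is faithful on $D\subset(\sigma,\sigma+2s]\times\{y\}$, the expected number of episodes started in $D$ is at most $3s/(m(s)+1/\Lambda)$.*

*(b) Let $Q$ be faithful on $(\sigma,\sigma+s]\times\{y\}$ and let $\ell\ge s$. Suppose that at time $\sigma$ the site $y$ is healthy and has a neighbor with residual time at least $s$. Then an episode of duration greater than $\ell$ starts at $y$ by time $\sigma+s$ with probability at least $sG(\ell)/(m(s)+1/\lambda)$.*

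PROOF. For (a), let $H$ be the time in $D$ during which $y$ is healthy. Then $H+\sum_{i\le\nu}(T_i\wedge s)\le3s$ and $E_Q\nu\le\Lambda E_QH$. Now apply (1).

For (b), cut the region at the first episode of duration greater than $\ell$. Then $H+\sum_{i\le\nu}(T_i\wedge s)\ge s$ and $E_Q\nu\ge\lambda E_QH$, so $E_Q\nu\ge s/(m(s)+1/\lambda)$. By (1), the probability in question equals $G(\ell)E_Q\nu$. $\square$

## 3. A criterion for persistence

Fix an even integer $N\ge2$ and an integer $r_*\ge0$. For $i\in\mathbb Z$, define the *slab* and the *cell*

$$S_i=\{x:\ iN\le x_1<(i+1)N\},\qquad C_i=\{x\in S_i:\ x_2^2+\dots+x_d^2\le r_*^2\}.$$

Each cell is connected and is partitioned into *pairs* $\{x,x+e_1\}$ with $x_1$ even. A site is a *$w$-source* at time $t$ if $r_t(x)\ge w$. For a set of sites $A$ and a time interval $I$, let

$$\operatorname{vol}(A,I)=\int_I\#\{x\in A:\ r_t(x)>0\}\,dt .$$

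**PROPOSITION 3.1.** *There is an absolute constant $K_0\in\mathbb N$ with the following property. Let $K\ge K_0$ be an integer with $|C_0|\ge K^2$, and let $w_0>0$. Assume the following.*

*(A1) $m(\infty)\ge e^{1/K}m(6w_0)$.*

*(A2) $\lambda m(w_0)\ge1/K$, and there is $s_0\in[0,w_0]$ such that $8s_0G(w_0)\le m(s_0)$ and $\lambda(m(s_0)+1/\Lambda)\ge1/K$.*

*(A3) Let $w\ge w_0$, $1\le a\le K^2$, $|i-j|\le1$ and $t\ge0$, and let $Q$ be faithful on $(t,t+Kw]\times(S_i\cup S_j)$. On the event that the number of $w$-sources in $C_i$ at time $t$ is at least $a$,*

$$Q\big(\operatorname{vol}(C_j,[t,t+Kw])<K^{11}w\mid\mathcal F_t\big)\le e^{-a/K}.$$

*Then the infection persists, and there is an endemic equilibrium if $ET<\infty$.*

We assume (A1)–(A3) for the rest of the section. Inequalities involving $K$ are understood to hold for $K$ larger than an absolute constant.

*Choice of a time scale.* Given $n\ge1$, group the cells into *blocks* $B_i=C_{in}\cup\dots\cup C_{(i+1)n-1}$, and let $\hat B_i$ be the corresponding union of slabs. Let $w\ge w_0$ satisfy $g(w)>0$, let $a\le K^2$ be a positive integer, and put

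$$U=K^2a/g(w).$$

We call $(n,w,a)$ a *good scale* if the following holds whenever $|i-j|\le1$, $t\ge0$ and $Q$ is faithful on $(t,t+Kw]\times(\hat B_i\cup\hat B_j)$. On the event that the number of $w$-sources in $B_i$ at time $t$ is at least $a$,

$$Q\big(\operatorname{vol}(B_j,[t,t+Kw])<KUw\mid\mathcal F_t\big)\le K^{-2}. \tag{2}$$

To find a good scale, we measure the range of a single source. Put $v=K^{10}$. We say that $\mathcal H(n,L,u)$ holds if the following is true whenever $|i-j|\le n$, $t\ge0$ and $Q$ is faithful during $(t,t+L]$ on the slabs from $S_i$ to $S_j$ inclusive. On the event that $C_i$ contains an $L$-source at time $t$,

$$E_Q\Big[1\wedge\frac{\operatorname{vol}(C_j,[t,t+L])}{vL}\ \Big|\ \mathcal F_t\Big]\ge u .$$

Since $z\mapsto1\wedge z$ is concave, $\mathcal H(n,L,u)$ implies $\mathcal H(n,qL,u)$ for every integer $q\ge1$. The next lemma uses the episodes longer than $6L$ as relays to increase the range.

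**LEMMA 3.2.** *Assume $\mathcal H(n,L,u)$ with $u>0$, and let $q$ be an integer with $m(qL)>m(6L)$. Then $\mathcal H(\lceil3n/2\rceil,qL,(1-\gamma)u)$ holds, where*

$$\gamma=\frac1q+\frac{4m(L)\,\big(g(L)+2/(nv)\big)}{u\,\big(m(qL)-m(6L)\big)} .$$

PROOF. We may assume that $n<|i-j|\le\lceil3n/2\rceil$, that $t=0$, and that $C_i$ contains a $qL$-source. Let $B$ be the union of the cells whose index is within $n$ of both $i$ and $j$. There are $n'\ge n/2$ such cells, all lying between $C_i$ and $C_j$.

Call $k\in\{0,\dots,q-1\}$ *empty* if $B$ contains no $L$-source at time $kL$. If $k$ is not empty, then $\mathcal H(n,L,u)$ applies to $C_j$ during $[kL,(k+1)L]$. By concavity, it is therefore enough to show that the expected number of empty indices is at most $\gamma q$.

Let $k\le q-2$ be empty. Let $T_1,\dots,T_{\nu_k}$ be the durations of the episodes started in $B$ during $(kL,(k+2)L]$, up to and including the first one longer than $6L$. The original source is still an $L$-source at time $(k+1)L$, so

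$$E_Q\Big[1\wedge\frac{\operatorname{vol}(B,[(k+1)L,(k+2)L])}{n'vL}\ \Big|\ \mathcal F_{kL}\Big]\ge u .$$

As $k$ is empty, all of this volume comes from episodes started after time $kL$. If none of them is longer than $6L$, the volume is at most $\sum_{l\le\nu_k}(T_l\wedge L)$. By (1),

$$u\le E_Q[\nu_k\mid\mathcal F_{kL}]\Big(G(6L)+\frac{m(L)}{n'vL}\Big)\le E_Q[\nu_k\mid\mathcal F_{kL}]\,\frac{m(L)}L\Big(g(L)+\frac2{nv}\Big). \tag{3}$$

Now let $Y_k=\sum_{l\le\nu_k}((T_l\wedge qL)-6L)^+$, a sum with at most one nonzero term. Again by (1),

$$E_Q[Y_k\mid\mathcal F_{kL}]=E_Q[\nu_k\mid\mathcal F_{kL}]\,\big(m(qL)-m(6L)\big). \tag{4}$$

The set $B$ contains an $L$-source throughout $[(k+2)L,(k+2)L+Y_k)$. For empty indices of the same parity, these intervals are therefore disjoint. They lie in $[0,2qL]$, so the sum of the $Y_k$ over the empty $k\le q-2$ is at most $4qL$. Taking expectations and using (3) and (4), the expected number of empty $k\le q-2$ is at most $\gamma q-1$. $\square$

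**LEMMA 3.3.** *There is a good scale that depends only on $K$, $w_0$ and the law of $T$.*

PROOF. We begin with two sufficient conditions.

(i) If $g(w)\ge K^{-6}$ for some $w\ge w_0$, then $(1,w,K^2)$ is good. Indeed $KU\le K^{11}$, and (A3) gives (2).

(ii) Suppose that $\mathcal H(n,L,u)$ holds with $L\ge w_0$ and $u\ge1/(4K)$. If $g(w)\ge K^{-5}/n$ for some $w\ge K^2L$, then $(\lceil n/2\rceil,w,1)$ is good.

To prove (ii), note that cells in equal or adjacent blocks have indices within $n$ of each other. Consider $q=\lfloor w/L\rfloor\ge K^2$ consecutive intervals of length $L$ in $[t,t+w]$. Let $X_k\in[0,1]$ be the average over the cells of $B_j$ of $1\wedge(\operatorname{vol}/(vL))$ in the $k$th interval. Its conditional mean is at least $u$, so that of $e^{-X_k}$ is at most $e^{-u/2}$. Hence $\sum_kX_k\ge uq/4$, except with probability at most $e^{-uq/4}\le K^{-2}$. In that case the volume in $B_j$ is at least

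$$\frac n2\,vL\,\frac{uq}4\ge\frac{nK^9w}{64}\ge nK^8w\ge KUw .$$

This proves (ii).

We now define a sequence of scales in terms of $m$, $K$ and $w_0$ only. We suppose that (i) fails and that (ii) fails along this sequence, and derive a contradiction. Let

$$n_0=1,\qquad n_{l+1}=\lceil3n_l/2\rceil,\qquad\theta_l=K^{-5}/n_l,\qquad\eta_l=K^{-2}n_l^{-1/2},$$

so that $\sum_ln_l^{-1/2}\le6$. Let $u_0=1/(2K)$ and $u_{l+1}=(1-2/(K\sqrt{n_l}))u_l$. Then $u_l\ge1/(4K)$ for all $l$. We construct $L_l$ such that $\mathcal H(n_l,L_l,u_l)$ holds, $g\le\theta_l$ on $[L_l,\infty)$, and

$$\log m(6L_l)\le\log m(6w_0)+K^{-2}+2\sum_{j<l}\eta_j\le\log m(6w_0)+13K^{-2}. \tag{5}$$

Since $G(r)/m(r)\le6g(r/6)/r$, a bound $g\le\theta$ on $[L,\infty)$ implies

$$\log m(r')-\log m(r)\le6\theta\log(r'/r)\qquad\text{for }r'\ge r\ge6L. \tag{6}$$

Take $L_0=Kw_0$. Assumption (A3) with $a=1$ gives $\mathcal H(1,L_0,u_0)$. The other two properties follow from the failure of (i) and from (6).

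Given $L_l$, let $q$ be the least integer such that $q\ge K\sqrt{n_l}$ and

$$\log m(qL_l)\ge\log m(6L_l)+\eta_l .$$

It exists by (A1) and (5). In Lemma 3.2 we then have

$$\gamma\le\frac1{K\sqrt{n_l}}+\frac{32K\theta_l}{\eta_l}\le\frac2{K\sqrt{n_l}},$$

so $\mathcal H(n_{l+1},qL_l,u_{l+1})$ holds. Put $L_{l+1}=K^2qL_l$. Then $\mathcal H(n_{l+1},L_{l+1},u_{l+1})$ holds, and the failure of (ii) at the scale $qL_l$ gives $g\le\theta_{l+1}$ on $[L_{l+1},\infty)$. Finally,

$$\log m(6L_{l+1})-\log m(6L_l)\le\eta_l+6\theta_l\log(2K^3\sqrt{n_l})\le2\eta_l .$$

If $q=\lceil K\sqrt{n_l}\rceil$, the first inequality follows directly from (6). Otherwise it follows from the minimality of $q$ and from (6) with $r=(q-1)L_l$. This completes the induction.

Since $L_l\to\infty$, the bound (5) contradicts (A1). $\square$

*Simultaneous recoveries.* Fix a good scale $(n,w,a)$. Let $s$ be the largest number in $(0,w]$ such that

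$$8sG(w)\le m(s)+1/\Lambda . \tag{7}$$

By (A2), $s\ge s_0$. We claim that

$$p:=\frac{sG(6w)}{m(s)+1/\lambda}\ge\frac{g(w)}{16K}. \tag{8}$$

If $s=w$, this follows from $1/\lambda\le Km(w)$. If $s<w$, equality holds in (7), and (A2) gives

$$m(s)+1/\lambda\le(K+1)(m(s)+1/\Lambda)\le16KsG(w)\le16Ks\,m(w)/w,$$

which again yields (8).

Fix a time $t$ and a pair $\{x,y\}$, and call $M=\max(r_t(x),r_t(y))$ the *height* of the pair. The pair is

- *split* if $M\ge3w$ and $|r_t(x)-r_t(y)|\ge s$;
- *locked* if $4w\le M\le6w$ and $|r_t(x)-r_t(y)|<s$.

The episodes responsible for these events may have started arbitrarily long before $t$. We therefore use the random region

$$D_t(x,y)=\big\{u\le t:\ u+\max(r_{u-}(x),r_{u-}(y))\in[t+3w,t+6w]\big\}\times\{x,y\}.$$

Note that $D_t(x,y)$ and $D_{t'}(x,y)$ are disjoint when $|t-t'|>3w$.

**LEMMA 3.4.** *If $x$ and $y$ are healthy at time $0$, then*

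$$E^{D_t(x,y)}\big[(3/2)^{\mathbf 1\{\text{locked}\}}(1/2)^{\mathbf 1\{\text{split}\}}\big]\le1 .$$

PROOF. Let $Q$ be faithful on $D_t(x,y)$. Let $\sigma$ be the starting time of the first episode in the pair that ends at a time $\tau\ge t+3w$. The pair can be locked only if $\sigma\le t$ and $\tau\le t+6w$. We condition on $\mathcal F_\sigma$ on this event and assume that the episode is at $x$.

Suppose first that at time $\sigma$ the site $y$ is in an episode ending after $t$. Then $r_t(y)<3w$, so the pair is not locked and the variable is at most one.

In the remaining case, let $A$ be the event that an episode longer than $w$ starts at $y$ during $(\sigma,t]$ and ends in $(\tau-s,\tau+s)$. Outside $A$ the pair is split. It is therefore enough to show that $Q(A\mid\mathcal F_\sigma)\le1/2$.

Observe that $(u,y)\in D_t(x,y)$ whenever $u\in(\sigma,t]$ and $y$ is healthy just before $u$. Let $\sigma_1<\sigma_2<\cdots$ be the starting times in $(\sigma,t]$ of the episodes at $y$ longer than $w$. Let $T_i$ be their durations and $\tau_i=\sigma_i+T_i$ their ending times, and put $\sigma_0=\tau_0=\sigma$. If there is no $i$th such episode, set $\sigma_i=\tau_i=\infty$ and draw $T_i$ independently from the law of $T$ given $T>w$. By the product form of the compensator on $D_t(x,y)$, the variables $T_i$ and $\sigma_i$ are independent given $\mathcal F_{\sigma_{i-1}}$.

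For a fixed $u$, apply Lemma 2.2(a) at time $u\vee\sigma_{i-1}$. With (1) and (7), this gives

$$Q(u<\sigma_i\le u+2s\mid\mathcal F_{\sigma_{i-1}})\le\tfrac12\,Q(\sigma_i>u\mid\mathcal F_{\sigma_{i-1}}).$$

Take $u=\tau-s-T_i$ and average over $T_i$. Conditionally on $\mathcal F_\sigma$, we obtain

$$Q(\tau_{i-1}\le\tau-s<\tau_i\le\tau+s)\le\tfrac12\,Q(\tau_{i-1}\le\tau-s<\tau_i).$$

As $i$ varies, the events on the left cover $A$ and those on the right are disjoint. Summing over $i$ completes the proof. $\square$

*The block construction.* Assume that each block contains at most $a$ infected sites at time $0$. Say that $(j,k)$ is *seeded* if the number of $w$-sources in $B_j$ at time $kw$ is at least $a$. Say that it is *busy* if $\operatorname{vol}(B_j,[kw,(k+1)w])\ge Uw$.

**LEMMA 3.5.** *Let $k\ge4$ and $t=(k-4)w$. Let $D'=(t,t+6w]\times B_j$, and let $D''$ be the union of the regions $D_t(x,y)$ over the pairs of $B_j$. The event that $(j,k)$ is busy while neither $(j,k+1)$ nor $(j,k+2)$ is seeded is contained in a union $A'\cup A''$ with*

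$$P^{D'}(A')\le K^{-2}\qquad\text{and}\qquad P^{D''}(A'')\le K^{-2}.$$

PROOF. Call an episode *long* if its duration exceeds $6w$, and let $J$ be the number of long episodes started in $D'$. We introduce three events.

Let $A_1$ be the event that $J<2a$ and that the episodes started in $D'$ satisfy $\sum(T_i\wedge w)\ge Uw/2$. With $\theta=g(w)/(4w)$,

$$E\exp\big(\theta(T\wedge w)-\mathbf 1\{T>6w\}\big)\le1+2\theta m(w)-G(6w)/2=1 .$$

Under a tilt faithful on $D'$, the running product of these factors over the episodes started in $D'$ is thus a supermartingale. Hence $P^{D'}(A_1)\le\exp(2a-K^2a/8)$.

Let $A_2$ be the event that $J<2a$ and that at least $U/64$ pairs of $B_j$ are split with height at most $6w$ at time $t$. In such a pair, apply Lemma 2.2(b) at time $t+\min(r_t(x),r_t(y))$. It shows that a long episode starts in the pair during $(t,t+6w]$ with conditional probability at least $p$. So, for every pair, the variable

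$$\exp\Big(\frac p2\,\mathbf 1\{\text{split with height}\le6w\}-\mathbf 1\{\text{a long episode starts in the pair during }(t,t+6w]\}\Big)$$

has expectation at most one under each tilt faithful on that pair during $(t,t+6w]$. By Lemma 2.1, Markov's inequality and (8),

$$P^{D'}(A_2)\le\exp(2a-pU/128)\le\exp(2a-Ka/2048).$$

Let $A_3$ be the event that, among the initially healthy pairs of $B_j$, at least $U/8$ are locked and at most $U/32$ are split at time $t$. By Lemmas 2.1 and 3.4,

$$P^{D''}(A_3)\le(2/3)^{U/8}\,2^{U/32}\le2^{-U/32}.$$

Since $U\ge K^2a$, the events $A'=A_1\cup A_2$ and $A''=A_3$ satisfy the required bounds.

Now suppose that the event in the statement occurs. Consider the long episodes started in $D'$, together with the episodes in $B_j$ whose residual time at time $t$ exceeds $6w$. They are all in progress at time $t+6w$, so they occupy distinct sites. Each gives a $w$-source at time $t+5w$ or at time $t+6w$. Hence there are fewer than $2a$ of them. In particular $J<2a$, and fewer than $2a$ pairs have height greater than $6w$.

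If $A_1$ fails, the episodes in progress at time $t$ contribute at least $Uw/2$ to the volume during $[t+4w,t+5w]$. So at least $U/4$ pairs have height at least $4w$. Among them, at least $U/4-3a\ge U/8+U/32$ are initially healthy and have height at most $6w$. Each of these is locked or split. If $A_3$ fails too, more than $U/32$ pairs are split. At least $U/32-2a\ge U/64$ of them have height at most $6w$, so $A_2$ occurs. $\square$

PROOF OF PROPOSITION 3.1. Divide the integers $k\ge4$ into consecutive intervals $I_0,I_1,\dots$ with $K+1$ elements each. Call $(i,l)$ *occupied* if $(i,k)$ is seeded for some $k\in I_l$. Call it *closed* if it is occupied and one of $(i\pm1,l+1)$ is not, and *open* otherwise.

Suppose that $(i,k)$ is seeded and $|i-j|\le1$. Outside the exceptional event in (2), some $(j,k')$ with $k\le k'<k+K$ is busy. Outside the exceptional event of Lemma 3.5, some $(j,k'')$ with $k<k''\le k+K+1$ is then seeded. Repeating this step within $B_j$ leads from $I_l$ into $I_{l+1}$.

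Thus, if $(i,l)$ is closed, one of at most $20(K+1)$ exceptional events occurs. Their block indices are within one of $i$ and their time indices lie in $I_l\cup I_{l+1}$. Let $A''_{i,l}$ be the union of those of type $A''$, and $A'_{i,l}$ the union of the others. Let $D''_{i,l}$ and $D'_{i,l}$ be the unions of the corresponding regions. Then

$$P^{D'_{i,l}}(A'_{i,l})\le40/K,\qquad P^{D''_{i,l}}(A''_{i,l})\le40/K .$$

Two regions of the same type are disjoint if their indices differ by at least $4$ in one coordinate.

Every finite set $S$ of indices contains a subset $S'$ separated in this way, with $|S'|\ge|S|/16$. If all of $S'$ is closed, then events of a single type occur on at least half of $S'$. Lemma 2.1 gives

$$P(\text{all sites of }S\text{ are closed})\le2^{|S'|}(40/K)^{|S'|/2}\le(160/K)^{|S|/32}. \tag{9}$$

This bound passes from finite boxes to $\mathbb Z^d$.

We use the contour estimate for oriented percolation on $\{(i,l):\ i+l\text{ even},\ l\ge0\}$ ([8], Theorem 4.1). It provides $\gamma_0>0$ such that, if every finite set $S$ is closed with probability at most $\gamma_0^{|S|}$, then an infinite open path starts at the origin with probability at least $19/20$.

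Apply this to the field in which $(i,l)$ is given the state of $(|i|,l)$. By (9), with probability at least $19/20$ there is an infinite open path from $(0,0)$ within $\{i\ge0\}$. Reversing time gives the same bound for an open path within $\{i\ge0\}$ from level $0$ to $(0,2l)$. Two such paths meet. Consequently, if the initial configuration has $a$ sites of $C_0$ with residual time at least $5w$, so that $(0,0)$ is occupied, then

$$P\big((0,2l)\text{ is occupied}\big)\ge9/10\qquad\text{for all }l\ge0. \tag{10}$$

To prove persistence, fix a connected set of $a$ sites of $C_0$ containing the origin, and recall that $G(6w)>0$. With positive probability, each of these sites starts a long episode by time $w$ and no other infection occurs by that time. By the Markov property and (10), with positive probability some site of $B_0$ is infected for an infinite total time.

This property passes almost surely from a site to its neighbors. Indeed, a neighbor infected for a finite total time would be exposed at rate at least $\lambda$ for an infinite time. It would then have infinitely many episodes, with i.i.d. positive durations, a contradiction. So the infection persists.

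Finally assume $ET<\infty$. The single-site states form a closed subset of $L^1[0,\infty)$, on which the residual time is $1$-Lipschitz. In a finite box, the processes started from $\xi$ and $\xi'$ accept the same Poisson points, except with probability at most $(\Lambda+2d\lambda)\sum_x\|\xi(x)-\xi'(x)\|_1$. The approximation by finite boxes is uniform in the initial configuration. Hence the semigroup preserves bounded continuous functions for the product topology.

Repeat periodically a configuration with exactly $a$ infected sites, chosen as in (10). Use period $nN$ in the first direction and $2r_*+1$ in the others, so that each block has $a$ infected sites. For a Borel set $A$ of nonzero states, the expected time that $\xi_\cdot(x)$ spends in $A$ up to time $t$, not counting its initial episode, is at most

$$\Lambda t\,E\int_0^T\mathbf 1\{\beta(u+\cdot)\in A\}\,du .$$

The expectation defines a measure of finite mass $ET$, and the initial episode runs through a compact set. The laws of the process, averaged over $[0,t]$ and over one spatial period, are therefore tight. Any limit point as $t\to\infty$ is stationary and translation invariant. By (10), the bounded continuous function $\sum_{x\in B_0}1\wedge r(x)$ has positive mean under it, so it is an endemic equilibrium. $\square$

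## 4. Proof of Theorem 1

We may assume $\varepsilon\le1$. In this section, "large $d$" and $o(1)$ depend only on $b$ and $\varepsilon$. We apply Proposition 3.1 with

$$K=d^9,\qquad N=2,\qquad r_*=d^2 .$$

Clearly $|C_0|\ge K^2$ for large $d$. Let $\bar m(r)=E\int_0^r\beta$, and choose $w_0$ such that $2d\lambda\bar m(6w_0)=1+\varepsilon/2$. The increments of $\bar m$ lie between those of $m$ and those of $bm$. Therefore

$$m(\infty)\ge\Big(1+\frac\varepsilon{3b}\Big)m(6w_0),\qquad\lambda m(w_0)\ge\frac1{12bd},\qquad\frac\lambda\Lambda=\frac1{2bd}.$$

So (A1) and (A2) hold for large $d$, with $s_0=0$.

It remains to prove (A3). Take $t=0$ and fix $a$ of the $w$-sources in $C_i$. We construct a weighted amount of infection that grows until a large volume has appeared in $C_j$.

*The weight function.* Let $k=\lfloor\sqrt d\rfloor$ and $\rho=1+\varepsilon/10$. Write a source as $x=(x_1,z)$ with $z\in\mathbb Z^{d-1}$. Choose $\hat x_1\in\{2j,2j+1\}$ within distance $2$ of $x_1$. Let $u=-z/|z|_2$, or any unit vector if $z=0$. Define

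$$h_x(\hat x_1,z+z')=\rho^{-|z'|_1}\Big(\langle z',u\rangle-\frac1{2\sqrt d}\Big)^+\qquad\text{for }1\le|z'|_1\le k .$$

On the segment from $(\hat x_1,z)$ to $x$, give the site at distance $l\le2$ from $(\hat x_1,z)$ the value $h_x=d^{-3-2l}$. Set $h_x=0$ elsewhere, and let $h$ be the maximum of the $h_x$ over the $a$ sources.

Then $h\le\sqrt d$, and $h\ge d^{-7}$ at the sources. The support $\Sigma$ of $h$ lies in $S_i\cup S_j$ and satisfies $\log|\Sigma|=O(\sqrt d\log d)$. Each $y\in\Sigma$ can be assigned one of three types:

1. $h(y+e_l)+h(y-e_l)\ge2h(y)/\rho$ for $l=2,\dots,d$;
2. some neighbor of $y$ has weight at least $d^2h(y)$;
3. $y\in C_j$ and $h(y)\le\delta:=\sqrt d\,\rho^{-k}$.

To see this, choose a source $x$ with $h(y)=h_x(y)$. Some coordinate of $u$ has modulus at least $1/\sqrt d$, so $(\hat x_1,z)$ has a neighbor of weight at least $1/d$. The sites of the segment are thus of type 2. The sites with $1\le|z'|_1<k$ are of type 1, by convexity of the positive part. If $|z'|_1=k$ and the weight is positive, then

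$$|z+z'|_2^2\le|z|_2^2-|z|_2/\sqrt d+d\le d^4,$$

as one checks separately for $|z|_2\ge d^{3/2}$ and for $|z|_2<d^{3/2}$. Such a site is of type 3.

For a configuration with infectivities $f(x)$, let $Z$ be the number of infected sites in $C_j$, and put

$$\Phi=\sum_xh(x)f(x),\qquad\Gamma=\frac1{2d}\sum_{y\text{ healthy}}h(y)\sum_{x\sim y}f(x).$$

**LEMMA 4.1.** *For large $d$, every configuration satisfies $\Phi\le(1+\varepsilon/8)\Gamma+2b\delta Z$.*

PROOF. A subset $A$ of a hypercube spans at most $\frac12|A|\log_2|A|$ edges [15]. Split the edges $\{x,x+e_l\}$ of $\mathbb Z^d$ into two classes according to the parity of $x_l$. Each class is a disjoint union of hypercubes, so a finite set $A\subset\mathbb Z^d$ spans at most $|A|\log_2|A|$ edges. Apply this to the infected sites with $h>c$ and integrate over $c>0$. Since $f\ge1$ at infected sites,

$$\sum_{\text{edges }\{x,y\}\text{ with both ends infected}}h(x)\wedge h(y)\le\Phi\log_2|\Sigma|. \tag{11}$$

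Write $\Phi=\Phi_1+\Phi_2+\Phi_3$ according to type. If $x$ is of type 1, then

$$\frac{2(d-1)}\rho h(x)\le\sum_{y\sim x}\big(h(y)\wedge2h(x)\big)\le\sum_{y\sim x,\ y\text{ healthy}}h(y)+2\sum_{y\sim x,\ y\text{ infected}}h(x)\wedge h(y).$$

Multiplying by $f(x)\le b$, summing over $x$ and using (11), we get

$$\frac{2(d-1)}\rho\,\Phi_1\le2d\,\Gamma+4b\,\Phi\log_2|\Sigma| .$$

For type 2, we distinguish whether the heavier neighbor is healthy or infected, which gives $\Phi_2\le d^{-2}(2d\,\Gamma+2db\,\Phi)$. Finally $\Phi_3\le b\delta Z$. Altogether,

$$\Phi\le(\rho+o(1))\Gamma+o(1)\Phi+b\delta Z,$$

and the lemma follows. $\square$

*An exponential supermartingale.* Let $\ell=6w$ and define

$$W_t=\frac1{b\ell}\sum_xh(x)\int_0^\ell\xi_t(x)(s)\,ds,\qquad\theta_t=\frac1d\exp\Big(-\frac{\varepsilon t}{8b\ell}\Big),$$

$$X_t=\theta_tW_t+\frac{3\delta}\ell\operatorname{vol}(C_j,[0,t]).$$

We have $W_t\le\Phi$, and between infections $dW_t/dt\ge-\Phi/(b\ell)$. An infection at $y$ increases $X$ by $\theta_th(y)(b\ell)^{-1}\int_0^\ell\beta$, which is at most $d^{-1/2}$. For $0\le c\le d^{-1/2}$ we have $1-e^{-c}\ge(1-d^{-1/2})c$. Moreover $2d\lambda\bar m(\ell)\ge1+\varepsilon/2$.

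Under a tilt as in (A3), the drift of $e^{-X_t}$ is therefore at most $e^{-X_t}$ times

$$\frac{\theta_t}{b\ell}\Big[\Big(1+\frac\varepsilon8\Big)\Phi-(1-d^{-1/2})\Big(1+\frac\varepsilon2\Big)\Gamma\Big]-\frac{3\delta Z}\ell .$$

By Lemma 4.1 this is nonpositive for large $d$, so $e^{-X_t}$ is a supermartingale on $[0,Kw]$.

The sources give $X_0\ge ad^{-8}/(6b)$. On the event $\operatorname{vol}(C_j,[0,Kw])<K^{11}w$, we have

$$X_{Kw}\le|\Sigma|\,e^{-\varepsilon K/(48b)}+\delta K^{11}\le1/K$$

for large $d$. This event thus has probability at most $\exp(1/K-ad^{-8}/(6b))\le e^{-a/K}$. This proves (A3), and Theorem 1 follows from Proposition 3.1. $\square$

## 5. Proof of Theorem 2

In low dimensions we work along a line.

**LEMMA 5.1.** *Let $N=2K^{11}$, $r_*=0$ and $c_K=24K^{11}e^K$. If $\lambda m(w_0)\ge c_K$, then (A3) holds, whatever the values of $b$ and $d$.*

PROOF. The set $C_i\cup C_j$ is a path of at most $2N$ sites. One of them, a source, is infected throughout $[t,t+w)$. Whenever some site of the path is healthy during this interval, some healthy site of the path has an infected neighbor.

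By Lemma 2.2(a), the expected number of episodes started at a given site of the path during $(t,t+w]$ is at most $3w/m(w)$. So the expected time that this site spends healthy with an infected neighbor is at most $3w/c_K$. By Markov's inequality, the whole path is infected for a total time at least $w/2$, except with probability at most

$$12N/c_K=e^{-K}\le e^{-a/K}.$$

In that case the volume in $C_j$ is at least $Nw/2=K^{11}w$. $\square$

Let $d_0=d_0(b,1)$. For $d\ge d_0$, Theorem 1 shows that $R_0\ge2$ suffices. For $d<d_0$, let $K=\max(K_0,\lceil2d_0b\rceil)$ and suppose that

$$R_0\ge C(b):=24\,d_0\,b\,c_K .$$

Since $R_0\le2db\lambda ET$, we have $\lambda m(\infty)\ge12c_K$. Choose $w_0$ with $\lambda m(w_0)=c_K$. Then $m(\infty)\ge12m(w_0)\ge2m(6w_0)$, which gives (A1). Assumption (A2) holds with $s_0=0$, and (A3) follows from Lemma 5.1. Proposition 3.1 completes the proof. $\square$

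## 6. Proof of Theorem 3

*Construction of the process.* We first check that the process started from finitely many infected sites does not explode. Up to explosion, it can be realized by giving each site an i.i.d. sequence of profiles, each carrying its own Poisson processes of outgoing contacts.

Let $\tau_x$ be the total time that $x$ spends infected before its first outgoing contact. For the initially healthy sites, these variables are i.i.d., and they are positive because profiles are integrable. Choose $c>0$ such that $P(\tau_x<c)$ is sufficiently small. By path counting and the Borel–Cantelli lemma, every long enough self-avoiding path from the initial set has $\tau_x\ge c$ at half of its sites or more. So only finitely many sites are reached in a finite time. Each of them has finitely many episodes in that time, since their durations are i.i.d. and positive.

Return to the graphical representation, and replace every profile by $\beta\wedge b$. On a bounded time interval, the finitely many points accepted by the original process are still accepted when $b$ is large, and the others are still rejected. Hence, almost surely, the two processes have the same residual times on that interval for all large $b$.

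*Finite mean.* Attribute each infection to the episode whose contact caused it. Condition on the history up to the start of a given episode, including its profile $\beta$ and its duration $T$. The expected number of infections that it causes at a given neighbor $y$ is at most $\lambda\int\beta$.

This number is also at most the expected number of episodes started at $y$ during the next $T$ units of time. Their durations satisfy $\sum(T_i\wedge1)\le T+1$, so Wald's identity bounds that expectation by $(T+1)/m(1)$.

The profile of a new episode is independent of the past. By induction, the expected number of episodes in generation $n$ is at most $\tilde R(\lambda)^n$, where

$$\tilde R(\lambda)=2d\,E\Big[\min\Big(\lambda\int_0^\infty\beta(s)\,ds,\ \frac{T+1}{m(1)}\Big)\Big].$$

If $ET<\infty$, then $\tilde R(\lambda)\to0$ as $\lambda\to0$, by dominated convergence. When $\tilde R(\lambda)<1$, the total number of episodes has finite mean. This proves (a).

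*Infinite mean.* Fix $\lambda>0$, let $K=K_0$, and use the cells of Lemma 5.1. Since $m(\infty)=\infty$, there is $s_0$ with $\lambda m(s_0)\ge1$. We can then choose $w_0\ge s_0$ such that

$$8s_0G(w_0)\le m(s_0)\qquad\text{and}\qquad\lambda m(w_0)\ge c_K .$$

Truncation does not change $T$, so (A1)–(A3) hold for the profile $\beta\wedge b$ for every $b\ge1$. By Lemma 3.3, the good scale can be chosen independently of $b$. Letting $b\to\infty$ shows that (10) holds for the original process, started from $a$ sites of $C_0$ with residual times at least $5w$. The deduction of persistence from (10) uses only that profiles are integrable. This proves (b). $\square$

**REMARK.** Every infinite connected graph of maximal degree $\Delta$ contains a ray. Take consecutive segments of the ray as both cells and slabs, and put $\Lambda=\Delta b\lambda$. Lemma 5.1 and the proof of (10) then apply with indices $i\ge0$ only. So on every such graph Theorem 3 holds, and for $b$-bounded profiles the infection persists whenever $\lambda ET$ exceeds a constant depending only on $\Delta$ and $b$.
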